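\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\T}{{\mathbb{T}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\af}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title[The outer automorphism group of the Calkin algebra]{The outer
automorphism group of the Calkin algebra contains every group
of size continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


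\begin{document}

\begin{abstract}
Under the continuum hypothesis, every group of cardinality at most
$2^{\aleph_0}$ embeds in the outer automorphism group of the Calkin
algebra, and any group at all embeds after forcing without adding reals.
In ZFC, we determine the outer automorphisms which preserve the atomic
masa: they form a real vector space.
This space is nonzero whenever $\mathfrak{d} = \aleph_1$.
\end{abstract}

\maketitle

Write $L(H)$ and $K(H)$ for the bounded and the compact operators on
$H = \ell^2(\N)$, and $\pi \colon L(H) \to Q = L(H)/K(H)$ for the map
onto the Calkin algebra.
This paper concerns the group $\Out(Q)$ of automorphisms of $Q$ modulo
the inner ones.
Brown, Douglas, and Fillmore~\cite{BDF} asked whether it is trivial.
Phillips and Weaver~\cite{PW} showed that it has $2^{\aleph_1}$ elements
under the continuum hypothesis, and Farah~\cite{Fa} showed that it is
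trivial under the open coloring axiom.
These theorems leave the question of what the group looks like when it
is not trivial.

Two sources of elements are known.
The automorphisms of~\cite{PW} are involutions, built along a chain of
separable subalgebras.
Those of Section~1 of~\cite{Fa} are patched together from diagonal
unitaries.
They form an abelian group, which Coskey and Farah~\cite{CF} described as
a derived limit.
As Geschke observed, it is nontrivial if the dominating number
$\mathfrak{d}$ is $\aleph_1$ and also $2^{\aleph_0} < 2^{\aleph_1}$.
We have found no earlier result which shows that $\Out(Q)$ can be
nonabelian.

Our main result, Theorem~\ref{T:Main}, is that under the continuum
hypothesis $\Out(Q)$ contains every group of cardinality at most
$2^{\aleph_0}$.
Moreover, a group of any cardinality becomes a subgroup of $\Out(Q)$ in a
forcing extension with the same cardinals and the same Calkin algebra.
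So ZFC places no restriction on the subgroups of $\Out(Q)$.

The situation is quite different for automorphisms which respect the
diagonal.
Theorem~\ref{T:Masa} shows, in ZFC, that if an automorphism carries even
one nonzero corner of the atomic masa to an algebra with a commutative
lift, then it is one of Farah's automorphisms, up to an inner one.
The resulting subgroup of $\Out(Q)$ is a real vector space.
In particular, none of the outer automorphisms of~\cite{PW} arises from
Farah's construction.
Finally, Theorem~\ref{T:Dom} shows that $\mathfrak{d} = \aleph_1$ alone
gives $2^{\aleph_1}$ outer automorphisms.
This covers, for example, the Sacks model, in which
$2^{\aleph_0} = 2^{\aleph_1}$.

We do not settle the problem, raised in~\cite{Fa} and implicit
in~\cite{PW}, of whether every automorphism of $Q$ is implemented by a
unitary on each separable subalgebra.
All the automorphisms constructed here are of that kind.
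Theorem~\ref{T:Masa} gives a positive answer only for automorphisms which
preserve an atomic masa.

For the commutative algebra $\ell^{\infty}/c_0$, the continuum hypothesis
makes model theoretic saturation available as a source of automorphisms.
The Calkin algebra is not even countably homogeneous~\cite{FH}, so this
method is not available.
We start instead from the scheme of~\cite{PW}, and we take three devices
from it: altering an automorphism on a trivial direct summand, rotating
one such summand into another, and passing limit stages by the folding
construction of Manuilov and Thomsen~\cite{MT}.
In~\cite{PW} each automorphism has its own chain of subalgebras, and a
system of paths of unitaries is carried through the induction.
To obtain a group we need a single chain, and all relations must survive
at limit stages.
We achieve this by isolating a class of homomorphisms into the commutant
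of a separable subalgebra, the standard twists, which is closed under
products and in which any two members are conjugate along a path.
No paths need then be recorded.
At a limit stage the new group elements are first represented in a
provisional way, and are then moved into position by folding.

Standard twists are developed in the first section, and the second
contains the main theorem.
The last two sections treat the atomic masa and are independent of the
first two.

Subalgebras are C*-subalgebras, homomorphisms preserve adjoints, and
tensor products are minimal.
For $A \subset Q$ we write $A'$ for the commutant of $A$ in $Q$, and
$U_0(A')$ for the identity component of its unitary group.
We set $\Ad(u)(x) = u x u^*$.
An automorphism is \emph{inner on} a subset of $Q$ if it agrees there
with an inner automorphism.

\section{Standard twists}\label{Sec:Tw}

The goal of this section is Proposition~\ref{P:Limit}, which takes care
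of the limit stages of the construction in Section~\ref{Sec:Gp}.

For unital homomorphisms $\ph, \psi \colon B \to Q$, write
$\ph \sim \psi$ if $\psi = \Ad(u) \circ \ph$ for a unitary $u \in Q$.
Let
\[
(\ph \oplus \psi)(b) = s_1 \ph(b) s_1^* + s_2 \psi(b) s_2^*,
\]
where $s_1, s_2 \in Q$ are isometries with $s_1 s_1^* + s_2 s_2^* = 1$.
Up to $\sim$, this sum is independent of the isometries, commutative, and
associative.
Representations will be unital and act on $H$.
A representation $\rho$ is \emph{ample} if $\pi \circ \rho$ is injective.
We use Voiculescu's theorem~\cite{V} in the following form.
(See Section~4 of~\cite{Ar}.)

\begin{thm}\label{T:Voi}
Let $B$ be a separable unital C*-algebra, let $\ph \colon B \to Q$ be an
injective unital homomorphism, and let $\rho$ be a representation of $B$.
Then $\ph \sim \ph \oplus (\pi \circ \rho)$.
In particular, $\pi \circ \rho_1 \sim \pi \circ \rho_2$ for any two ample
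representations $\rho_1$ and $\rho_2$.
\end{thm}

An \emph{augmented algebra} is a separable unital C*-algebra $E$ with a
distinguished character, always called $\ep$.
A tensor product of augmented algebras carries the product character.

\begin{dfn}\label{D:Std}
Let $A \subset Q$ be a separable unital subalgebra and let $E$ be an
augmented algebra.
A \emph{twist of $A$ by $E$} is a unital homomorphism
$c \colon E \to A'$.
It is \emph{standard} if there is a homomorphism
$\tau_c \colon A \otimes E \to Q$ such that
$\tau_c(a \otimes e) = a c(e)$ and
\[
\tau_c \sim (\id_A \otimes \ep) \oplus (\pi \circ \rho)
\]
for an ample representation $\rho$ of $A \otimes E$.
Here $\id_A \otimes \ep$ is regarded as a map to $Q$.
\end{dfn}

By Theorem~\ref{T:Voi}, the choice of $\rho$ does not matter.

\begin{lem}\label{L:Basic}
Let $A$ and $E$ be as in Definition~\ref{D:Std}.
\begin{enumerate}
\item\label{B:Ex}
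There is a standard twist of $A$ by $E$.
\item\label{B:Cnj}
If $c$ is standard, then $\tau_c$ is injective, and $\Ad(v) \circ c$ is
standard for every unitary $v \in A'$.
\item\label{B:Prd}
Let $c$ be a standard twist of $A$ by $E$, let $B \subset Q$ be a
separable subalgebra containing $A$ and $c(E)$, and let $d$ be a standard
twist of $B$ by an augmented algebra $F$.
Then $(c \times d)(e \otimes f) = c(e) d(f)$ defines a standard twist of
$A$ by $E \otimes F$.
\end{enumerate}
\end{lem}

\begin{proof}
For~(\ref{B:Ex}), the restriction of
$(\id_A \otimes \ep) \oplus (\pi \circ \rho)$ to $A \otimes 1$ is
equivalent to the inclusion of $A$, by Theorem~\ref{T:Voi}.
Conjugating by a unitary, we get a homomorphism $\tau$ with
$\tau(a \otimes 1) = a$.
Take $c(e) = \tau(1 \otimes e)$.
Part~(\ref{B:Cnj}) follows directly from the definition.

For~(\ref{B:Prd}), the map
$\kappa = \tau_c \otimes \id_F \colon A \otimes E \otimes F
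\to B \otimes F$
is injective, and $\tau_d \circ \kappa$ sends $a \otimes e \otimes f$ to
$a c(e) d(f)$.
Let $\rho_c$ and $\rho_d$ be ample representations of $A \otimes E$ and
$B \otimes F$.
Then
\begin{align*}
\tau_d \circ \kappa
 & \sim (\tau_c \otimes \ep) \oplus (\pi \circ \rho_d \circ \kappa) \\
 & \sim (\id_A \otimes \ep \otimes \ep)
     \oplus \big( \pi \circ (\rho_c \otimes \ep) \big)
     \oplus (\pi \circ \rho_d \circ \kappa).
\end{align*}
The representation $(\rho_c \otimes \ep) \oplus (\rho_d \circ \kappa)$ is
ample because its second summand is.
\end{proof}

The rotation in the next proof is the one used in Lemma~2.3
of~\cite{PW}.

\begin{lem}\label{L:Uniq}
If $c_1$ and $c_2$ are standard twists of $A$ by $E$, then
$c_2 = \Ad(w) \circ c_1$ for some $w \in U_0(A')$.
\end{lem}

\begin{proof}
Fix an ample representation $\rho$ of $A \otimes E$.
Call an isometry $s \in Q$ \emph{admissible} if
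$a s = s \pi(\rho(a \otimes 1))$ for all $a \in A$.
Such an isometry determines a twist
\[
c_s(e) = \ep(e) (1 - s s^*) + s \pi(\rho(1 \otimes e)) s^*.
\]

Suppose $s$ and $t$ are admissible and $s^* t = 0$.
Then $y = t s^*$ is in $A'$, and
\[
w = \exp \big( \tfrac{\pi}{2} (y - y^*) \big)
  = 1 - s s^* - t t^* + y - y^*
\]
is an element of $U_0(A')$ with $w s = t$.
Hence $\Ad(w) \circ c_s = c_t$.

By Definition~\ref{D:Std}, for $j = 1, 2$ there is an admissible isometry
$s_j$ such that $c_j = c_{s_j}$, the projection $q_j = s_j s_j^*$
commutes with $A$, and $a \mapsto (1 - q_j) a$ is injective on $A$.
Let $B = C^*(A, q_1, q_2)$ and let $\sigma$ be an ample representation of
$B$.
Theorem~\ref{T:Voi}, applied twice to the inclusion of $B$, gives
isometries $r_1, r_2 \in Q$ with $r_1^* r_2 = 0$ and
$b r_j = r_j \pi(\sigma(b))$ for $b \in B$.
The representation of $A$ on the range of $\sigma(1 - q_j)$ is ample, and
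so is $a \mapsto \rho(a \otimes 1)$.
So there is an isometry $y_j \in Q$ with
\[
y_j y_j^* = \pi(\sigma(1 - q_j))
\quad \text{and} \quad
\pi(\sigma(a)) y_j = y_j \pi(\rho(a \otimes 1))
\quad (a \in A).
\]
Then $t_j = r_j y_j$ is admissible, $q_j t_j = 0$, and $t_1^* t_2 = 0$.
Now apply the preceding paragraph to the pairs $(s_1, t_1)$,
$(t_1, t_2)$, and $(t_2, s_2)$.
\end{proof}

The following lemma is the form in which we use folding.

\begin{lem}\label{L:Fold}
Let $A_1 \subset A_2 \subset \cdots$ be separable subalgebras of $Q$, and
let $w_n \in U_0(A_n')$.
Set $v_1 = 1$ and $v_{n+1} = w_n v_n$.
Then there is a unitary $z \in Q$ such that $z v_n^* \in A_n'$ for all
$n$.
\end{lem}

\begin{proof}
Choose a unitary path $w_n(s)$, for $0 \leq s \leq 1$, from $1$ to $w_n$
in $A_n'$.
Set $v(t) = w_n(t - n) v_n$ for $t \in [n, \, n + 1]$.
Then $v$ is continuous, and $v(t) v_n^* \in A_n'$ for $t \geq n$.
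Let $M$ be the separable unital subalgebra generated by all $A_n$ and all
$v(t)$.
Let $\overline{v}$ be the class of $v$ in
$C_{\mathrm{b}}([1, \infty), M) / C_0([1, \infty), M)$.
Corollary~1.6 of~\cite{PW} says that any homomorphism from $M$ to $Q$
extends to any separable subalgebra of this quotient which contains $M$.
Extend the inclusion of $M$ to $C^*(M, \overline{v})$, and let $z$ be the
image of $\overline{v}$.
Since $\overline{v} v_n^*$ commutes with $A_n$, so does $z v_n^*$.
\end{proof}

\begin{prp}\label{P:Limit}
Let $A_1 \subset A_2 \subset \cdots$ be separable unital subalgebras of
$Q$.
Let $E_n$ and $F_n$ be augmented algebras with
$F_n = E_n \otimes F_{n+1}$ for $n \geq 1$.
Let $c_n$ be a standard twist of $A_n$ by $E_n$ such that
$c_n(E_n) \subset A_{n+1}$.
Then there is a unital homomorphism $d \colon F_1 \to Q$ such that, for
every $n$, we have $d|_{E_n} = c_n$ and $d|_{F_n}$ is a standard twist of
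$A_n$.
\end{prp}

We do not assume that the algebras $E_n$ generate $F_1$.

\begin{proof}
Choose any standard twist $d_n$ of $A_n$ by $F_n$.
By Lemma~\ref{L:Basic}(\ref{B:Prd}), $c_n \times d_{n+1}$ is another one.
Lemma~\ref{L:Uniq} gives $w_n \in U_0(A_n')$ with
$\Ad(w_n) \circ d_n = c_n \times d_{n+1}$.
Let $v_n$ and $z$ be as in Lemma~\ref{L:Fold}.
Since $w_n$ commutes with $c_j(E_j)$ for $j < n$, induction gives
\[
\Ad(v_n) \circ d_1 = c_1 \times \cdots \times c_{n-1} \times d_n.
\]
Set $d = \Ad(z) \circ d_1$.
Since $z v_n^* \in A_n'$, we get
\[
d = c_1 \times \cdots \times c_{n-1}
      \times \big( \Ad(z v_n^*) \circ d_n \big).
\]
The last factor is standard by Lemma~\ref{L:Basic}(\ref{B:Cnj}).
\end{proof}

\section{Groups of outer automorphisms}\label{Sec:Gp}

We first treat groups of functions on $\omega_1$.
The main theorem is then obtained by writing an arbitrary group as a
group of germs of such functions.

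Let $S$ be a group.
Call a subgroup $\Gamma \subset S^{\omega_1}$ \emph{narrow} if
$\{ f|_{\af} \colon f \in \Gamma \}$ is countable for every
$\af < \omega_1$.
Let $\Gamma_{\mathrm{b}}$ be the normal subgroup of those $f \in \Gamma$
such that $f(\af) = 1$ for all sufficiently large $\af$.

\begin{thm}\label{T:Narrow}
Assume the continuum hypothesis, and let $\Gamma$ be narrow.
Then there is a homomorphism $f \mapsto \Phi_f$ from $\Gamma$ to
$\Aut(Q)$ such that $\Phi_f$ is inner if and only if
$f \in \Gamma_{\mathrm{b}}$.
Each $\Phi_f$ is inner on every separable subalgebra.
\end{thm}

\begin{proof}
For $\bt \leq \gm \leq \omega_1$, let $f_{[\bt, \gm)}$ be the function
which agrees with $f$ on $[\bt, \gm)$ and is $1$ elsewhere.
The group generated by all these truncations of elements of $\Gamma$ is
again narrow, so we may assume that $\Gamma$ is closed under truncation.
For countable ordinals $\bt \leq \gm$, let $\Gamma[\bt, \gm)$ be the
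countable group $\{ f_{[\bt, \gm)} \colon f \in \Gamma \}$.
Then $\Gamma[\bt, \dt) = \Gamma[\bt, \gm) \times \Gamma[\gm, \dt)$
whenever $\bt \leq \gm \leq \dt$.

Let $S_{\af} = \{ f(\af) \colon f \in \Gamma \}$.
This countable group acts on $\ell^2(S_{\af}) \oplus \C$ by the sum of
the regular and trivial representations.
Form the tensor product of these Hilbert spaces over
$\af \in [\bt, \gm)$, using the unit vectors of the summands $\C$ as
reference vectors.
These vectors are invariant, so $\Gamma[\bt, \gm)$ acts on the tensor
product, and the action is faithful.
Let $E[\bt, \gm)$ be the C*-algebra it generates, and regard
$\Gamma[\bt, \gm)$ as a group of unitaries in it.
The reference vector defines a character $\ep$, equal to $1$ on the
group.
As augmented algebras,
\[
E[\bt, \dt) = E[\bt, \gm) \otimes E[\gm, \dt)
\qquad (\bt \leq \gm \leq \dt).
\]

Write $Q = \{ x_{\af} \colon \af < \omega_1 \}$.
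For $\af < \omega_1$ we construct a unital homomorphism
$c_{\af} \colon E[0, \af) \to Q$ and a simple separable unital subalgebra
$A_{\af} \subset Q$ with the following properties:
\begin{enumerate}
\item\label{I:Ext}
$c_{\af}$ extends $c_{\bt}$ for $\bt < \af$.
\item\label{I:Std}
For $\bt < \af$, the restriction of $c_{\af}$ to $E[\bt, \af)$ is a
standard twist of $A_{\bt}$.
\item\label{I:Alg}
$A_{\af}$ contains $x_{\af}$, the range of $c_{\af}$, and $A_{\bt}$ for
all $\bt < \af$.
\end{enumerate}
Since $Q$ is simple, each of its separable subalgebras is contained in a
simple separable one~\cite{Bl}.
So $A_{\af}$ can be chosen once $c_{\af}$ is given, and we only need to
produce $c_{\af}$.
We have $E[0, 0) = \C$, so there is nothing to do for $\af = 0$.

Suppose $\af = \gm + 1$.
Choose a standard twist $d$ of $A_{\gm}$ by $E[\gm, \af)$, and set
$c_{\af} = \tau_d \circ (c_{\gm} \otimes \id)$.
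Condition~(\ref{I:Std}) holds for $\bt = \gm$ by the choice of $d$, and
for $\bt < \gm$ by Lemma~\ref{L:Basic}(\ref{B:Prd}).

Suppose $\af$ is a limit ordinal.
Choose $0 = \af_1 < \af_2 < \cdots$ with supremum $\af$.
Apply Proposition~\ref{P:Limit} to the subalgebras $A_{\af_n}$, the
augmented algebras
\[
E_n = E[\af_n, \af_{n+1})
\quad \text{and} \quad
F_n = E[\af_n, \af),
\]
and the twists $c_{\af_{n+1}}|_{E_n}$.
Let $c_{\af}$ be the resulting homomorphism on $F_1 = E[0, \af)$.
It agrees with $c_{\af_n}$ on $E_1, \ldots, E_{n-1}$, which generate
$E[0, \af_n)$.
This gives~(\ref{I:Ext}).
Given $\bt < \af$, choose $n$ with $\bt < \af_n$.
The restriction of $c_{\af}$ to $E[\bt, \af)$ is the product of the
standard twist $c_{\af_n}|_{E[\bt, \af_n)}$ of $A_{\bt}$ and the standard
twist $c_{\af}|_{F_n}$ of $A_{\af_n}$.
So~(\ref{I:Std}) follows from Lemma~\ref{L:Basic}(\ref{B:Prd}).
The construction is complete.

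For $f \in \Gamma$ set
$u_{\af}(f) = c_{\af}(f_{[0, \af)}) \in A_{\af}$.
If $\bt < \af$, then
\[
u_{\bt}(f)^* u_{\af}(f) = c_{\af}(f_{[\bt, \af)}) \in A_{\bt}'.
\]
Thus $\Ad(u_{\af}(f))$ extends the automorphism $\Ad(u_{\bt}(f))$ of
$A_{\bt}$.
The union of the $A_{\af}$ is $Q$, so these maps combine to give an
automorphism $\Phi_f$ of $Q$.
It is inner on each $A_{\af}$, and hence on each separable subalgebra.
Each $u_{\af}$ is a group homomorphism, so $\Phi_{f g} = \Phi_f \Phi_g$.

If $f$ is $1$ on $[\bt, \omega_1)$, then $\Phi_f = \Ad(u_{\bt}(f))$.
Conversely, suppose $\Phi_f = \Ad(v)$, and choose $\bt$ with
$v \in A_{\bt}$.
Let $\af > \bt$.
Then $v^* u_{\af}(f)$ is a central element of the simple algebra
$A_{\af}$, and so is a scalar.
Therefore $c_{\af}(f_{[\bt, \af)})$ is equal to some $a \in A_{\bt}$.
By~(\ref{I:Std}) and Lemma~\ref{L:Basic}(\ref{B:Cnj}), we have
$a \otimes 1 = 1 \otimes f_{[\bt, \af)}$ in
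$A_{\bt} \otimes E[\bt, \af)$.
So $f_{[\bt, \af)}$ is a scalar, and applying $\ep$ shows that it is $1$.
Since $\af$ was arbitrary, $f \in \Gamma_{\mathrm{b}}$.
\end{proof}

\begin{thm}\label{T:Main}
Assume the continuum hypothesis, and let $G$ be a group.
\begin{enumerate}
\item\label{M:Small}
If $|G| \leq 2^{\aleph_0}$, then $G$ is isomorphic to a subgroup of
$\Out(Q)$.
If $G$ is countable, the embedding can be chosen to lift to an action of
$G$ on $Q$.
\item\label{M:Large}
In any case, there is a countably closed forcing with the
$\aleph_2$-chain condition which forces that $G$ is isomorphic to a
subgroup of $\Out(Q)$.
\end{enumerate}
\end{thm}

The forcing in~(\ref{M:Large}) preserves cardinals and adds no reals, so
it changes neither $Q$ nor the continuum hypothesis.
It is a variant of the usual forcing for adding a Kurepa tree.
See~\cite{Je} for that forcing and for the general facts used.

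\begin{proof}
For~(\ref{M:Small}), write $G$ as the union of an increasing family of
countable subgroups $G_{\af}$, for $\af < \omega_1$.
Let $\Gamma$ consist of the functions $f \colon \omega_1 \to G$ such that
$f(\af) \in G_{\af}$ for all $\af$, and such that $\omega_1$ is a finite
union of intervals on which $f$ is constant.
This group is narrow.
Taking the eventual value is a homomorphism from $\Gamma$ onto $G$ with
kernel $\Gamma_{\mathrm{b}}$.
So Theorem~\ref{T:Narrow} applies.
If $G$ is countable, take $G_{\af} = G$ for all $\af$ and use the
constant functions.

For~(\ref{M:Large}), a condition $p$ consists of an ordinal
$\dt_p < \omega_1$, a countable subgroup $G_p \subset G$, and functions
$f_g^p \colon \dt_p \to \Sym(\N)$ for $g \in G_p$.
Let $T_p$ be the countable set consisting of the $f_g^p$ and the constant
function $1$.
Declare $q \leq p$ if $\dt_q \geq \dt_p$, $G_q \supset G_p$, and:
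\begin{itemize}
\item
$f_g^q$ extends $f_g^p$ for $g \in G_p$.
\item
$f_g^q|_{\dt_p} \in T_p$ for all $g \in G_q$.
\item
For $\dt_p \leq \af < \dt_q$, the map $g \mapsto f_g^q(\af)$ is an
injective homomorphism on $G_p$.
\end{itemize}
This relation is transitive, and the union of a decreasing sequence of
conditions is a lower bound for it.

We can enlarge $G_p$ to any countable subgroup by assigning the function
$1$ to the new elements.
We can increase $\dt_p$ by choosing an embedding
$j \colon G_p \to \Sym(\N)$ and extending each $f_g^p$ by the constant
value $j(g)$.

Given $\aleph_2$ conditions, the continuum hypothesis and the
$\Delta$-system lemma provide two of them, $p$ and $q$, with
$\dt_p = \dt_q$, with $T_p = T_q$, and with $f_g^p = f_g^q$ for
$g \in G_p \cap G_q$.
Pass to the group generated by $G_p$ and $G_q$, and assign the function
$1$ to the new elements.
The result extends both $p$ and $q$.
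This proves the chain condition.

A generic filter gives functions $f_g \colon \omega_1 \to \Sym(\N)$ for
$g \in G$.
If $p$ is in the filter, then $f_g|_{\dt_p} \in T_p$ for every $g \in G$.
So the $f_g$ generate a narrow group $\Gamma$.
Also, $g \mapsto f_g(\af)$ is an injective homomorphism on $G_p$ for all
$\af \geq \dt_p$.
So $g \mapsto f_g$ induces an embedding of $G$ in
$\Gamma / \Gamma_{\mathrm{b}}$.
Apply Theorem~\ref{T:Narrow} in the extension.
\end{proof}

\section{Automorphisms which preserve the atomic masa}\label{Sec:Masa}

No set theoretic hypothesis is used in this section.
The result is Theorem~\ref{T:Masa}.
We begin by recalling Farah's construction, using real phases.

Let $(\dt_i)$ be the standard basis of $H$, identify $\ell^{\infty}$ with
the diagonal operators, and set $D = \pi(\ell^{\infty})$.
For $X \subset \N$, let $P_X$ be the corresponding diagonal projection
and let $p_X = \pi(P_X)$.
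We use the theorem of Johnson and Parrott~\cite{JP}: an operator which
commutes modulo $K(H)$ with an abelian von Neumann algebra is a compact
perturbation of an element of its commutant.
In particular, $D' = D$.

A \emph{partition} is a sequence $I = (I_n)$ of consecutive nonempty
finite intervals with union $\N$.
Two integers are \emph{$I$-adjacent} if they both lie in
$I_n \cup I_{n+1}$ for some $n$.
Write $I \leq J$ if all but finitely many $I$-adjacent pairs are
$J$-adjacent.
This is a directed preorder.
Let $M[I]$ be the algebra of operators which leave every $\ell^2(I_n)$
invariant.
Let $T[I]$ be the space of operators whose matrix entries vanish except
at $I$-adjacent pairs.
Then $T[I] = M[I^{\mathrm{even}}] + M[I^{\mathrm{odd}}]$, where the two
partitions on the right have the blocks $I_{2n} \cup I_{2n+1}$ and
$I_{2n-1} \cup I_{2n}$ respectively.

Let $V_I$ be the space of real sequences $h$ such that
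$h(j) - h(i) \to 0$ as $i, j \to \infty$ through $I$-adjacent pairs.
A family ${\mathbf{h}} = (h_I)$ of real sequences, indexed by all
partitions, is \emph{coherent} if $h_J - h_I \in V_I$ whenever
$I \leq J$.
It is \emph{trivial} if there is one sequence $h$ with $h - h_I \in V_I$
for all $I$.
Let $\mathcal{V}$ be the real vector space of coherent families modulo
trivial ones.
It is the real version of the derived limit of~\cite{CF}.
The following facts are Lemmas~1.2, 1.6, and~1.3 of~\cite{Fa}.
\begin{itemize}
\item
Every countable subset of $Q$ is contained in some $\pi(T[I])$.
\item
For $w \in \T^{\N}$, the unitary $\pi(w)$ commutes with $\pi(M[I])$ if
and only if the diameter of $w(I_n)$ tends to $0$.
\item
For every coherent family ${\mathbf{h}}$ there is a unique automorphism
$\Phi_{\mathbf{h}}$ of $Q$ which agrees with $\Ad(\pi(e^{i h_I}))$ on
$\pi(T[I])$ for every $I$.
\end{itemize}

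The combinatorial part of the next lemma is related to the rigidity of
the symmetric group modulo finitary permutations, for which
see~\cite{ACM}.

\begin{lem}\label{L:Lift}
Let $\Phi \in \Aut(Q)$.
Suppose that, for some infinite $X \subset \N$, the algebra
$\Phi(p_X D)$ is contained in the image of a commutative subalgebra of
$L(H)$.
Then $\Phi$ is inner on $D$.
\end{lem}

\begin{proof}
Choose a masa $N \subset L(H)$ with $\Phi(p_X D) \subset \pi(N)$, and a
projection $P \in N$ lifting $\Phi(p_X)$.
Since $p_X D$ is maximal abelian in $p_X Q p_X$, we have
$\Phi(p_X D) = \pi(P N)$.
Every nonzero corner of $D$ contains uncountably many orthogonal nonzero
projections.
The diffuse part of $P N$ does not, and $\pi$ is injective on it, so that
part is zero.
Hence there are isometries $s_1, s_2 \in Q$ with $s_1 D s_1^* = p_X D$
and $s_2 D s_2^* = \pi(P N)$.
Composing $\Phi$ with conjugation by the unitary $s_2^* \Phi(s_1)$, we
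may assume that $\Phi(D) = D$.

Index the basis by $\Omega = \N \times \N$ from now on, and write $=^*$
for equality modulo finite sets.
Let $s \in Q$ be the image of the isometry
$\dt_{(i, j)} \mapsto \dt_{(i, j + 1)}$.
The map $d \mapsto s^* d s$ is a unital endomorphism of $D$, and every
projection of $D$ is the image of a projection.
Its fixed projections are exactly the $p_{Y \times \N}$ for
$Y \subset \N$, and distinct sets $Y$ give distinct projections.
Choose $R_Y \subset \Omega$ with $\Phi(p_{Y \times \N}) = p_{R_Y}$.
Then the $p_{R_Y}$ are the fixed projections of the endomorphism
$\theta(d) = \Phi(s)^* d \Phi(s)$ of $D$.

We claim that $\theta(p_Z) = p_{t^{-1}(Z)}$ for some function
$t \colon \Omega \to \Omega$ and all $Z \subset \Omega$.
Let $y$ lift $\Phi(s)$, and define measures on $\Omega$ by
$\mu_k(Z) = \| P_Z y \dt_k \|^2$.
Then $\theta(p_Z)$ is the image of the sequence $(\mu_k(Z))_k$.
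So, as $k \to \infty$, we have $\mu_k(Z)^2 - \mu_k(Z) \to 0$ for every
$Z$, we have $\mu_k(\Omega) \to 1$, and $\mu_k(Z) \to 0$ for finite $Z$.
Suppose that, for some $0 < \eta < \frac{1}{2}$, infinitely many $\mu_k$
have no atom of mass greater than $1 - \eta$.
Along a subsequence of these there are disjoint finite sets $Z_k$ with
$\mu_k(\Omega \setminus Z_k) \to 0$.
For large $k$ there is $W_k \subset Z_k$ with
$\eta / 2 \leq \mu_k(W_k) \leq 1 - \eta$: take a single atom if there is
one of mass at least $\eta / 2$, and otherwise add atoms one at a time.
The union of the $W_k$ contradicts $\mu_k(Z)^2 - \mu_k(Z) \to 0$.
So there is $t$ with $\mu_k(\{ t(k) \}) \to 1$, which proves the claim.

Every subset of $\Omega$ is almost equal to some $t^{-1}(Z)$, so $t$ is
injective off a finite set.
Choose $C \subset \Omega$ with $\Phi(p_{\N \times \{ 0 \}}) = p_C$.
Then $C$ is infinite and $\theta(p_C) = 0$, so $t^{-1}(C)$ is finite.
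Redefine $t$ on a suitable finite set, sending that set injectively into
$C$, and remove the new values from $C$.
We may thus assume that $t$ is injective and that
$t(\Omega) \cap C = \varnothing$.

The orbits $O_k = \{ t^n(k) \colon n \geq 0 \}$, for $k \in C$, are now
infinite and disjoint.
Each $p_{O_k}$ is a minimal nonzero fixed projection of $\theta$.
So $O_k =^* R_{\{ r(k) \}}$ for an injective function
$r \colon C \to \N$.
Fix $Y \subset \N$.
The orbit $O_k$ is almost contained in $R_Y$ if $r(k) \in Y$, and is
almost disjoint from $R_Y$ otherwise.
Since $t^{-1}(R_Y) =^* R_Y$, all but finitely many of the orbits are
either contained in $R_Y$ or disjoint from it.
Therefore $R_Y \cap C =^* r^{-1}(Y)$, that is,
\[
\Phi(p_{Y \times \{ 0 \}}) = p_{r^{-1}(Y)}.
\]

As $\Phi$ is injective, $r$ has cofinite range.
Let $v \in Q$ be the image of the partial isometry
$\dt_{(r(k), 0)} \mapsto \dt_k$.
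Then $\Phi(d) = v d v^*$ for $d \in p_{\N \times \{ 0 \}} D$.
Choose an isometry $s_0 \in Q$ with
$s_0 D s_0^* = p_{\N \times \{ 0 \}} D$.
Then $u = \Phi(s_0)^* v s_0$ is unitary, and for $d \in D$ we have
$\Phi(d) = \Phi(s_0)^* \Phi(s_0 d s_0^*) \Phi(s_0) = u d u^*$.
\end{proof}

The next lemma is the main point.
A block algebra is far larger than its diagonal.
However, Khintchine's inequality lets us produce every sequence of
vectors in the blocks from diagonal operators and two fixed operators,
and the block algebra is determined by its action on such sequences.

\begin{lem}\label{L:Block}
Let $\Phi \in \Aut(Q)$ be the identity on $D$, and let $I$ be a
partition.
Then there is $w \in \T^{\N}$ such that $\Phi = \Ad(\pi(w))$ on
$\pi(M[I])$.
\end{lem}

\begin{proof}
Let $J$ be the partition with $|J_n| = 2^{|I_n|}$, and let
$j_n = \min J_n$.
Identify $\ell^2(J_n)$ with $L^2$ of the uniform probability measure on
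$\{ -1, 1 \}^{I_n}$, so that diagonal operators become multiplication
operators.
Let $\xi = (\xi_n)$ be a bounded sequence of vectors, with either
$\xi_n \in \ell^2(I_n)$ for all $n$ or $\xi_n \in \ell^2(J_n)$ for all
$n$.
Write $[\xi] \in Q$ for the image of the operator which sends each
$\dt_{j_n}$ to $\xi_n$ and sends the other basis vectors to $0$.
Then $\| [\xi] \| = \limsup_n \| \xi_n \|$.

By the Johnson-Parrott theorem, $\pi(M[I])$ is the commutant of the
projections $p_X$ for which $X$ is a union of blocks of $I$.
So $\Phi$ preserves $\pi(M[I])$, and likewise $\pi(M[J])$.

Let $x = [(1, 1, \ldots)]$, formed from the constant functions $1$ in the
spaces $\ell^2(J_n)$.
Then $\Phi(x) \in \pi(M[J])$ and $\Phi(x) = \Phi(x) x^* x$, since
$x^* x \in D$.
So $\Phi(x) = [\zeta]$ with $\zeta_n \in \ell^2(J_n)$.
For $d \in D$ we have $x^* d x \in D$, and therefore
$[\zeta]^* d [\zeta] = x^* d x$.
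Take $d$ to be given on $J_n$ by the sign of $|\zeta_n|^2 - 1$.
This shows that $|\zeta_n|^2 \to 1$ in $L^1$ norm, and hence that
$|\zeta_n| \to 1$ in $L^2$ norm.
Thus $\Phi(x) = \omega x$ for a unitary $\omega \in D$.

If the functions $\eta_n \in \ell^2(J_n)$ are uniformly bounded, then
$[\eta] = d x$ for some $d \in D$, and so
\begin{equation}\label{Eq:Vec}
\Phi([\eta]) = \omega [\eta].
\end{equation}
Replacing $\eta_n$ by $0$ where its modulus exceeds $\lambda$ changes it
by at most $\| \eta_n \|_4^2 / \lambda$ in $L^2$ norm.
So~(\ref{Eq:Vec}) holds whenever $\sup_n \| \eta_n \|_4 < \infty$.

Let $R$ be the isometry on $H$ which sends $\dt_i$, for $i \in I_n$, to
the $i$th coordinate function on $\{ -1, 1 \}^{I_n}$, and let
$r = \pi(R)$.
For $\xi_n \in \ell^2(I_n)$, Khintchine's inequality gives
$\| R \xi_n \|_4^4 \leq 3 \| \xi_n \|^4$.
Hence, with $v = \Phi(r)^* \omega r$,
\[
\Phi([\xi]) = \Phi(r^* [R \xi]) = \Phi(r)^* \omega [R \xi] = v [\xi]
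\]
for every bounded sequence of vectors $\xi_n \in \ell^2(I_n)$.

Both $r$ and $\Phi(r)$ intertwine the block projections of $I$ with the
corresponding ones of $J$.
So $v \in \pi(M[I])$.
Since $\| v [\xi] \| = \| [\xi] \|$ for all $\xi$, the blocks of a lift
of $v$ are asymptotically isometric.
They are square matrices, so $v$ is unitary.
For $a \in \pi(M[I])$ we have
$\Phi(a) v [\xi] = \Phi(a [\xi]) = v a [\xi]$ for all $\xi$.
An element of $\pi(M[I])$ which annihilates every $[\xi]$ is zero, so
$\Phi(a) = v a v^*$.
In particular $v \in D' = D$, and $v$ lifts to a diagonal unitary.
\end{proof}

\begin{thm}\label{T:Masa}
For $\Phi \in \Aut(Q)$, the following are equivalent:
\begin{enumerate}
\item\label{Ma:Lift}
For some infinite $X \subset \N$, the algebra $\Phi(p_X D)$ is contained
in the image of a commutative subalgebra of $L(H)$.
\item\label{Ma:D}
$\Phi$ is inner on $D$.
\item\label{Ma:T}
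$\Phi$ is inner on $\pi(T[I])$ for every partition $I$.
\item\label{Ma:Coh}
$\Phi = \Ad(u) \circ \Phi_{\mathbf{h}}$ for a unitary $u \in Q$ and a
coherent family ${\mathbf{h}}$.
\end{enumerate}
These automorphisms are inner on every separable subalgebra.
Their classes form a subgroup of $\Out(Q)$ isomorphic to the real vector
space $\mathcal{V}$.
\end{thm}

\begin{proof}
It is immediate that (\ref{Ma:Coh}) implies~(\ref{Ma:T}), and that
(\ref{Ma:T}) implies both~(\ref{Ma:D}) and innerness on separable
subalgebras.
If $\Phi = \Ad(u)$ on $D$ and $X$ is infinite and coinfinite, then
$u p_X$ lifts to a partial isometry with initial projection $P_X$.
This gives~(\ref{Ma:Lift}).
Lemma~\ref{L:Lift} shows that (\ref{Ma:Lift}) implies~(\ref{Ma:D}).

We prove that (\ref{Ma:D}) implies~(\ref{Ma:Coh}).
We may assume that $\Phi$ is the identity on $D$.
Given $I$, apply Lemma~\ref{L:Block} to $I^{\mathrm{even}}$ and
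$I^{\mathrm{odd}}$, getting $w^0, w^1 \in \T^{\N}$.
Both implement $\Phi$ on $\pi(M[I])$, so the diameter of the range of
$w^0 \overline{w^1}$ on $I_n$ tends to $0$.
We are free to multiply $w^0$ by a scalar on each block of
$I^{\mathrm{even}}$, and $w^1$ by a scalar on each block of
$I^{\mathrm{odd}}$.
Choosing these scalars from left to right, we can make $w^0$ and $w^1$
agree at the first point of every $I_n$.
Then $\pi(w^0) = \pi(w^1)$, so $w_I = w^0$ implements $\Phi$ on
$\pi(T[I])$.

Let $I^0$ be the partition into singletons.
Composing with an inner automorphism, we may assume $w_{I^0} = 1$.
Since $I^0 \leq I$, we then have $w_I(k + 1) - w_I(k) \to 0$.
So $w_I = e^{i h_I}$ for some $h_I \in V_{I^0}$.
Now observe:
\begin{equation}\label{Eq:Log}
\text{if $h \in V_{I^0}$ and $\pi(e^{i h})$ commutes with $\pi(T[I])$,
then $h \in V_I$.}
\end{equation}
Indeed, for large $n$ the values of $h$ on $I_n \cup I_{n+1}$ are all
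close to one coset of $2 \pi \Z$.
Consecutive values are close to each other, so all are close to one point
of that coset.
Applying~(\ref{Eq:Log}) to $h_J - h_I$ for $I \leq J$ shows that
${\mathbf{h}} = (h_I)$ is coherent, and $\Phi = \Phi_{\mathbf{h}}$.

Finally, ${\mathbf{h}} \mapsto \Phi_{\mathbf{h}}$ is a group
homomorphism, and trivial families give inner automorphisms.
Suppose conversely that $\Phi_{\mathbf{h}} = \Ad(v)$.
Then $v \in D' = D$, so $v = \pi(w)$ with $w \in \T^{\N}$.
The unitary $\pi(w e^{- i h_I})$ commutes with $\pi(T[I])$ for every $I$.
Taking $I = I^0$, we can write $w = e^{i h}$ with
$h - h_{I^0} \in V_{I^0}$.
Then $h - h_I \in V_{I^0}$ for all $I$, and (\ref{Eq:Log}) gives
$h - h_I \in V_I$.
So ${\mathbf{h}}$ is trivial.
\end{proof}

\begin{cor}\label{C:Tor}
Let $\Phi$ be an outer automorphism of $Q$ whose class in $\Out(Q)$ has
finite order.
Then for no infinite $X \subset \N$ does $\Phi(p_X D)$ lift to a
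commutative subalgebra of $L(H)$.
\end{cor}

\begin{proof}
A real vector space is torsion free.
\end{proof}

The corollary applies to all the outer automorphisms constructed
in~\cite{PW}.

\section{Outer automorphisms from a small dominating
number}\label{Sec:Dom}

The constructions in~\cite{PW}, \cite{Fa}, and~\cite{CF} exclude the
inner automorphisms by counting them or by listing them.
Here we exclude them with a finiteness condition modelled on Hausdorff's
construction of a gap.
The hypothesis $\mathfrak{d} = \aleph_1$ was used in a similar way, for a
different derived limit, by Dow, Simon, and Vaughan~\cite{DSV}.

\begin{thm}\label{T:Dom}
Assume $\mathfrak{d} = \aleph_1$.
Then $\mathcal{V} \neq 0$, and $\Out(Q)$ has at least $2^{\aleph_1}$
elements.
\end{thm}

\begin{proof}
Write $I \ll J$ if the number of blocks of $I$ contained in $J_n$ tends
to infinity with $n$.
This implies $I \leq J$.
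Any countable set of partitions has an upper bound for $\ll$.
Since $\mathfrak{d} = \aleph_1$, there is a $\ll$-increasing sequence
$(I^{\af})_{\af < \omega_1}$ which is cofinal for $\leq$.
We write $V_{\af}$ for $V_{I^{\af}}$, and say $\af$-adjacent for
$I^{\af}$-adjacent.
For a real sequence $g$ and $i < j$, set
$\Delta g (i, j) = g(j) - g(i)$.

We construct real sequences $h_{\af}$.
Suppose $h_{\bt}$ is given for $\bt < \af$, and let $g$ be a real
sequence, $n \in \N$, and $c < 1$.
A \emph{witness} for $\bt < \af$ is a pair $n \leq i < j$ which is both
$\af$-adjacent and $\bt$-adjacent and satisfies
$\Delta (g - h_{\bt}) (i, j) > c$.
Let $B_{\af}(g, n, c)$ be the set of $\bt < \af$ which have no witness.
It increases with $n$ and with $c$.
We require:
\begin{enumerate}
\item\label{D:Coh}
$h_{\af} - h_{\bt} \in V_{\bt}$ for $\bt < \af$.
\item\label{D:Haus}
$B_{\af}(h_{\af}, n, c)$ is finite for all $n$ and all $c < 1$.
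\end{enumerate}

Assume these hold below $\af$.
We first observe:
\begin{equation}\label{Eq:Tr}
\text{if $\gm < \af$ and $g - h_{\gm} \in V_{\gm}$, then
$B_{\af}(g, n, c) \cap \gm$ is finite.}
\end{equation}
To see this, choose $c' \in (c, 1)$.
Choose $n' \geq n$ so that every $\gm$-adjacent pair $n' \leq i < j$ is
$\af$-adjacent and satisfies
$| \Delta (g - h_{\gm}) (i, j) | < c' - c$.
Then $B_{\af}(g, n, c) \cap \gm \subset B_{\gm}(h_{\gm}, n', c')$.

Take $h_0 = 0$ and $h_{\gm + 1} = h_{\gm}$.
By~(\ref{Eq:Tr}), this preserves the requirements.

Let $\af$ be a limit ordinal, and choose $\af_1 < \af_2 < \cdots$ with
supremum $\af$.
Choose $n_1 < n_2 < \cdots$ so that, whenever $l \leq m$, the integers
$n_m$ and $n_{m+1}$ are not $\af_l$-adjacent, and
$| \Delta (h_{\af_m} - h_{\af_l}) (i, j) | \leq 1/m$ for all
$\af_l$-adjacent pairs $n_m \leq i < j$.
Let $g$ be a sequence which differs from $h_{\af_m}$ by a constant on
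$[n_m, n_{m+1}]$, for each $m$.
If $l \leq m$ and the pair $i < j$ is $\af_l$-adjacent with
$n_m \leq i < n_{m+1}$, then $j < n_{m+2}$.
Splitting the pair at $n_{m+1}$ if necessary, we get
$| \Delta (g - h_{\af_l}) (i, j) | \leq 2/m$.
Hence $g - h_{\bt} \in V_{\bt}$ for all $\bt < \af$.

Set
\[
Z = \bigcup_{m \geq 1}
    \big( B_{\af}(g, \, m, \, 1 - \tfrac{1}{m}) \setminus \af_m \big).
\]
By~(\ref{Eq:Tr}), the set $Z \cap \gm$ is finite for each $\gm < \af$,
and $Z$ contains all but finitely many elements of each
$B_{\af}(g, n, c)$.
If $Z$ is finite, take $h_{\af} = g$.
Otherwise $Z = \{ \bt_0 < \bt_1 < \cdots \}$ is cofinal in $\af$.
Set $K_0 = \{ 0 \}$.
For $l \geq 1$, choose a block $K_l$ of $I^{\bt_l}$, to the right of
$K_{l-1}$, and so far out that:
\begin{itemize}
\item
Its endpoints are $\af$-adjacent, and $| \Delta (g - h_{\bt_l}) | < 1$ on
this pair.
\item
It contains at least $l + 1$ blocks of $I^{\bt_{l-1}}$.
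\item
For $m < l$, every $\bt_m$-adjacent pair $i < j$ with $j \geq \min K_l$
is $\bt_{l-1}$-adjacent and has $i > \max K_{l-1}$.
\end{itemize}
Let $b_l$ be a nondecreasing sequence which rises from $0$ to $2$ in $l$
jumps of size $2/l$, each located between two consecutive blocks of
$I^{\bt_{l-1}}$ contained in $K_l$.
Set $b = \sum_l b_l$ and $h_{\af} = g + b$.

Fix $m$.
Let $i < j$ be $\bt_m$-adjacent, and let $l$ be the largest index with
$j \geq \min K_l$.
If $l > m$, then $\Delta b (i, j) = \Delta b_l (i, j) \leq 2/l$.
So $b \in V_{\bt_m}$ for every $m$, and~(\ref{D:Coh}) follows.
Since $b$ is nondecreasing, every witness for $g$ is still a witness for
$h_{\af}$.
For $l \geq \max(n, 1)$, the endpoints of $K_l$ form a witness for
$\bt_l$, because $\Delta (h_{\af} - h_{\bt_l}) > 1$ on that pair.
So~(\ref{D:Haus}) holds, and the construction is complete.

For each partition $I$, choose $\af$ with $I \leq I^{\af}$ and set
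$h_I = h_{\af}$.
This family is coherent by~(\ref{D:Coh}).
Suppose it is trivial.
Then there is $h$ with $h - h_{\af} \in V_{\af}$ for all $\af$.
So there are $n$ and an uncountable set $Y \subset \omega_1$ such that
$| \Delta (h - h_{\af}) (i, j) | \leq \frac{1}{4}$ for all $\af \in Y$
and all $\af$-adjacent pairs $n \leq i < j$.
Choose $\af \in Y$ with $Y \cap \af$ infinite.
Then $Y \cap \af \subset B_{\af}(h_{\af}, n, \frac{1}{2})$,
contradicting~(\ref{D:Haus}).
Thus $\mathcal{V} \neq 0$.

By Theorem~\ref{T:Masa}, $\Out(Q)$ now has at least $2^{\aleph_0}$
elements.
This finishes the proof if $2^{\aleph_0} = 2^{\aleph_1}$.
If $2^{\aleph_0} < 2^{\aleph_1}$, use the fact that
$\mathfrak{d} = \aleph_1$ gives $2^{\aleph_1}$ automorphisms of $Q$ (the
end of Section~1 of~\cite{Fa}, or Sections~2 and~4 of~\cite{CF}), of
which only $2^{\aleph_0}$ are inner.
\end{proof}

\begin{rmk}
Under the continuum hypothesis, $\Out(Q)$ has exactly $2^{\aleph_1}$
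elements.
We do not know whether it must then contain every group of that
cardinality.
A narrow group with more than $\aleph_1$ elements gives a Kurepa tree, so
Theorem~\ref{T:Narrow} cannot prove this from the continuum hypothesis
alone.
\end{rmk}

\end{document}
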